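\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title{Short proofs of two stability theorems for $\KK_{\ell+1}^{r}$-saturated hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Li, Yang, Zeng and Zhang proved two stability theorems for $\KK_{\ell+1}^r$-saturated $r$-graphs on $n$ vertices. The first says that if the number of edges is within $o(n^{r-1+1/\ell})$ of the maximum, then deleting $o(n)$ vertices leaves a complete $\ell$-partite $r$-graph. The second determines, for $r=3$, the minimum positive co-degree that forces an $\ell$-partition. We give short proofs of both.

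The first proof is a branching argument. It does not use the graph theorem of Popielarz, Sahasrabudhe and Snyder or their key lemma, and it reproves that theorem in its quantitative form. The second proof rests on exchanging one vertex of a clique. It does not use saturation, and so answers a question of Hou et al.\ for every $\ell\ge3$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $\HH$ is a family of $r$-element subsets, called edges, of a finite vertex set. Fix $\ell\ge r\ge2$. An $r$-graph belongs to $\KK_{\ell+1}^r$ if it has at most $\binom{\ell+1}{2}$ edges and has $\ell+1$ vertices any two of which lie in a common edge. We call $\HH$ \emph{$\KK_{\ell+1}^r$-free} if none of its subgraphs belongs to this family, and \emph{$\KK_{\ell+1}^r$-saturated} if it is maximal with this property on its vertex set. For $r=2$ these are the $K_{\ell+1}$-free and $K_{\ell+1}$-saturated graphs. Mubayi~\cite{Mub} showed that the unique largest $\KK_{\ell+1}^r$-free $r$-graph on $n$ vertices is the balanced complete $\ell$-partite $r$-graph $T_r(n,\ell)$. We write $t_r(n,\ell)$ for its size.

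Tyomkyn and Uzzell~\cite{TU} asked when a $K_{\ell+1}$-saturated graph must have a complete $\ell$-partite subgraph on almost all of its vertices. Popielarz, Sahasrabudhe and Snyder~\cite{PSS} found the answer, and Hou, Li, Yang, Zeng and Zhang~\cite[Theorem~1.3]{HLYZZ} carried it over to hypergraphs.

\begin{theorem}[\cite{PSS} for $r=2$, \cite{HLYZZ} for $r\ge3$]\label{thm:size}
Fix $\ell\ge r\ge2$. If an $n$-vertex $\KK_{\ell+1}^r$-saturated $r$-graph has $t_r(n,\ell)-o(n^{r-1+1/\ell})$ edges, then some $(1-o(1))n$ of its vertices induce a complete $\ell$-partite $r$-graph.
\end{theorem}

Both earlier proofs depend on a covering lemma from~\cite{PSS}. That lemma is proved by a simultaneous induction on two statements, using H\"older's inequality, maximum families of disjoint cliques and a random augmentation. We replace it by Claim~\ref{cl:branch} below, whose proof takes two paragraphs.

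The second theorem is modelled on a classical minimum degree result.

\begin{theorem}[Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}]\label{thm:AES}
Let $\ell\ge2$. An $n$-vertex $K_{\ell+1}$-free graph that is not $\ell$-partite has a vertex of degree at most $\frac{3\ell-4}{3\ell-1}n$.
\end{theorem}

Following Balogh, Lemons and Palmer~\cite{BLP}, the \emph{minimum positive co-degree} $\delta^+_{r-1}(\HH)$ of a non-empty $r$-graph is the least non-zero number of edges through an $(r-1)$-set. Put
\[
f(3)=\frac27,\qquad f(\ell)=\frac{3\ell-7}{3\ell-1}\quad\text{for }\ell\ge4.
\]

\begin{theorem}\label{thm:codegree}
Let $\ell\ge3$. If $\HH$ is an $n$-vertex $\KK_{\ell+1}^3$-free $3$-graph and $\delta_2^+(\HH)>f(\ell)n$, then $\HH$ is $\ell$-partite.
\end{theorem}

Hou et al.\ proved this for saturated $\HH$ and asked whether saturation is needed \cite[Theorem~1.6 and Problem~5.4]{HLYZZ}. They take a smallest $5$-wheel-like subgraph, supplied by a lemma of Brandt~\cite{Bra}, and double count over three sets of its edges in four cases. Liu, Ren and Wang~\cite{LRW} removed saturation for $\ell=3$ through a theorem on generalized triangles. We know of no earlier answer for $\ell\ge4$. Our proof needs only one configuration, a $5$-cycle joined to an $(\ell-2)$-clique, and quotes no other result.

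Section~\ref{sec:prelim} translates both problems into the language of graphs. Theorems~\ref{thm:size} and~\ref{thm:codegree} are proved in Sections~\ref{sec:size} and~\ref{sec:codegree}, which can be read independently. We close with a remark and a problem.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph, with $v(G)$ vertices and $e(G)$ edges. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices adjacent to every vertex of $S$, and let $M(S)=V(G)\setminus N(S)$. We omit braces, writing for instance $N(uv)$, $M(v)$, $S-x$ and $S+x$. No vertex is adjacent to itself, so $v\in M(v)$. Note that $M(S)=\bigcup_{v\in S}M(v)$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

An $r$-graph is \emph{$\ell$-partite} if its vertices can be split into $\ell$ classes, possibly empty, so that no edge has two vertices in one class. It is \emph{complete} $\ell$-partite if, moreover, all $r$-sets meeting $r$ classes are edges. The \emph{shadow graph} of $\HH$ has vertex set $V(\HH)$, and two vertices are adjacent in it when they lie in a common edge of $\HH$.

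\begin{observation}\label{ob:shadow}
Let $\HH$ be an $r$-graph.
\begin{itemize}
\item[(a)] $\HH$ is $\KK_{\ell+1}^r$-free exactly when its shadow graph is $K_{\ell+1}$-free. It is $\ell$-partite exactly when its shadow graph is.
\item[(b)] If $\HH$ is $\KK_{\ell+1}^r$-saturated, then it is the family of all $r$-cliques of some $K_{\ell+1}$-saturated graph on $V(\HH)$.
\end{itemize}
\end{observation}

\begin{proof}
Part (a) restates the definitions. For (b), extend the shadow graph to a $K_{\ell+1}$-saturated graph $G$ on the same vertices. The family of $r$-cliques of $G$ contains $\HH$ and is $\KK_{\ell+1}^r$-free by (a). Hence it equals $\HH$.
\end{proof}

As in Liu~\cite{Liu} and in~\cite{HLYZZ}, we pass from cliques to edges by the following inequalities. The second is Tur\'an's bound.

\begin{theorem}[Fisher and Ryan~\cite{FR}]\label{thm:FR}
Let $\ell\ge r\ge2$. If an $n$-vertex $K_{\ell+1}$-free graph $G$ has $k_r$ cliques of size $r$, then
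\[
\left(\frac{k_r}{\binom{\ell}{r}}\right)^{1/r}\le\left(\frac{e(G)}{\binom{\ell}{2}}\right)^{1/2}\le\frac n\ell .
\]
\end{theorem}

\section{Almost spanning complete $\ell$-partite subgraphs}\label{sec:size}

\subsection{Proof of Theorem~\ref{thm:size}}

We obtain a bound of the same order as those in \cite[Theorem~1.2]{PSS} and \cite[Theorem~3.1]{HLYZZ}.

\begin{theorem}\label{thm:quant}
For $\ell\ge r\ge2$ there are $C$ and $n_0$, depending only on $\ell$, with the following property. Let $n\ge n_0$ and $\varepsilon\ge0$, and let $\HH$ be an $n$-vertex $\KK_{\ell+1}^r$-saturated $r$-graph with $|\HH|\ge t_r(n,\ell)-\varepsilon n^r$. Then $\HH$ can be made complete $\ell$-partite by deleting at most $C\varepsilon n^{2-1/\ell}$ vertices.
\end{theorem}

Theorem~\ref{thm:size} is the case $\varepsilon=o(n^{1/\ell-1})$. In that case $(1-o(1))t_r(n,\ell)$ edges survive, so none of the $\ell$ classes is empty.

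\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Throughout, $n$ is large and implied constants depend only on $\ell$. Let $G$ be the graph given by Observation~\ref{ob:shadow}(b). The \emph{deficit} of a $K_{\ell+1}$-free graph $F$ is $\frac{\ell-1}{2\ell}v(F)^2-e(F)$, which is non-negative by Tur\'an's bound. Let $m$ be the deficit of $G$, and put
\[
D=n^{1/\ell},\qquad \eta=\frac{\ell-1}{\ell}-\frac{3\ell-4}{3\ell-1}>0 .
\]

Write $|\HH|=\rho\binom{\ell}{r}(n/\ell)^r$. The class sizes of $T_r(n,\ell)$ differ from $n/\ell$ by bounded amounts that sum to zero, so $t_r(n,\ell)=\binom{\ell}{r}(n/\ell)^r-O(n^{r-2})$. Hence $\rho\ge1-O(\varepsilon+n^{-2})$. By Theorem~\ref{thm:FR} we have $\rho\le1$ and $e(G)\ge\rho^{2/r}\frac{\ell-1}{2\ell}n^2\ge\rho\frac{\ell-1}{2\ell}n^2$. Therefore
\[
m=O(\varepsilon n^2+1).
\]
It is now enough to make $G$, and with it $\HH$, complete $\ell$-partite by deleting $O(m/D)$ vertices. Indeed, this number is $O(\varepsilon n^{2-1/\ell})$ if $\varepsilon n^2\ge1$, and otherwise it is less than $1$, so that nothing is deleted. We may assume $m\le\eta nD/4$, since otherwise we can afford to delete every vertex.

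The first step is standard; see~\cite{PSS,TU}.

\begin{claim}\label{cl:partition}
There is a partition $V(G)=T\cup V_1\cup\dots\cup V_\ell$ in which every $V_i$ is independent, $|T|\le 4m/(\eta n)\le D$, and at most $m$ non-adjacent pairs have their ends in two different classes $V_i,V_j$.
\end{claim}

\begin{proof}
Start with $G$. As long as the current graph is not $\ell$-partite, delete a vertex of minimum degree. By Theorem~\ref{thm:AES}, a deletion from a graph with $p\ge n/2$ vertices lowers the deficit by at least
\[
\frac{\ell-1}{\ell}\left(p-\frac12\right)-\frac{3\ell-4}{3\ell-1}\,p\ \ge\ \eta p-\frac12\ \ge\ \frac{\eta n}{4}.
\]
The deficit stays non-negative and $4m/(\eta n)\le D\le n/2$, so there are at most $4m/(\eta n)$ deletions. Let $T$ be the deleted set and $V_1,\dots,V_\ell$ the classes of $G-T$. Since $\sum_{i<j}|V_i||V_j|\le\frac{\ell-1}{2\ell}(n-|T|)^2$, the number of pairs in question is at most the deficit of $G-T$, which is at most $m$.
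\end{proof}

Call these pairs \emph{missing}. A vertex outside $T$ is \emph{light} if it lies in at most $D$ missing pairs, and \emph{heavy} otherwise. There are at most $2m/D$ heavy vertices, so it remains to cover the missing pairs with two light ends.

Fix $i<j$, and let $P$ be the set of missing pairs $(u,v)\in V_i\times V_j$ with both ends light. Since $G$ is saturated, we can fix an $(\ell-1)$-clique $K_{uv}\subseteq N(uv)$ for each $(u,v)\in P$. This clique avoids $V_i\cup V_j$ and has at most one vertex in each of the other $\ell-2$ classes. Hence it meets $T$. For $S\subseteq V(G)$ let
\[
P_S=\{(u,v)\in P: S\subseteq K_{uv}\},
\]
and let $A_S\subseteq V_i$ and $B_S\subseteq V_j$ be the sets of first and second coordinates of the pairs in $P_S$.

\begin{claim}\label{cl:branch}
If $|S|\le\ell-1$, then $|A_S|\le D(3D)^{\ell-1-|S|}$.
\end{claim}

\begin{proof}
We use downward induction on $|S|$. We may assume $P_S\ne\emptyset$. Then $S$ is a clique and $A_S\cup B_S\subseteq N(S)$. If no edge joins $A_S$ to $B_S$, then any vertex of $B_S$ forms a missing pair with every vertex of $A_S$, so $|A_S|\le D$. As $G$ is $K_{\ell+1}$-free, this includes the case $|S|=\ell-1$.

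Otherwise, fix an edge $ab$ with $a\in A_S$ and $b\in B_S$. Let $W$ consist of the vertices outside $S$ that lie in $T$ or form a missing pair with $a$ or $b$. Then $|W|\le3D$. For every $(u,v)\in P_S$, some $w\in K_{uv}$ is non-adjacent to at least one of $a$ and $b$, since otherwise $K_{uv}+a+b$ is an $(\ell+1)$-clique. This $w$ lies outside $S\cup V_i\cup V_j$, so $w\in W$. Thus $A_S\subseteq\bigcup_{w\in W}A_{S+w}$, and the induction hypothesis gives the bound.
\end{proof}

Every $K_{uv}$ meets $T$, so
\[
|A_\emptyset|\le\sum_{w\in T}|A_{\{w\}}|\le\frac{4m}{\eta n}\cdot3^{\ell-2}D^{\ell-1}=O(m/D),
\]
where we used $D^\ell=n$. Delete $T$, the heavy vertices, and the set $A_\emptyset$ for each of the $\binom\ell2$ choices of $i<j$. These are $O(m/D)$ vertices in all, and no missing pair survives.
\end{proof}

Claim~\ref{cl:branch} is an instance of the familiar bounded search tree method. The induction in~\cite{PSS} also branches over a set that meets all the relevant cliques. The saving here is that a single edge with light ends provides such a set of size at most $3D$.

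\subsection{Tightness of Theorem~\ref{thm:size}}

The term $o(n^{r-1+1/\ell})$ cannot be relaxed to $O(n^{r-1+1/\ell})$. This is shown by a construction in~\cite{PSS}, adapted to $r\ge3$ in \cite[Section~3.2]{HLYZZ}. We neither use nor reprove it.

\section{Stability under a positive co-degree condition}\label{sec:codegree}

\subsection{Proof of Theorem~\ref{thm:codegree}}

By Observation~\ref{ob:shadow}(a), Theorem~\ref{thm:codegree} follows by applying the next result to the shadow graph.

\begin{theorem}\label{thm:graph}
Let $\ell\ge3$, and let $G$ be an $n$-vertex $K_{\ell+1}$-free graph with $|N(uv)|>f(\ell)n$ for every edge $uv$. Then $G$ is $\ell$-partite.
\end{theorem}

As in~\cite{LRW}, the classes will grow from the sets $N(Q-x)$, $x\in Q$, for a single $\ell$-clique $Q$. Inequality~\eqref{eq:clique} below is essentially \cite[Claim~4.2]{HLYZZ}, and Claim~\ref{cl:wheel} corresponds to the simplest case of the wheel counts in~\cite{Bra,HLYZZ}. We prove both. The new step is the exchange in Claim~\ref{cl:exchange}, which makes all other wheel-like graphs unnecessary.

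\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We may assume that $G$ has an edge. Put $\gamma=n/(3\ell-1)$. Since $f(\ell)\ge\frac{3\ell-7}{3\ell-1}$ also when $\ell=3$, we have
\begin{equation}\label{eq:edge}
|M(uv)|<6\gamma\quad\text{for every edge }uv.
\end{equation}
Given a clique $K=\{v_1,\dots,v_k\}$ with $k\ge2$, sum \eqref{eq:edge} over the $k$ pairs $v_iv_{i+1}$, with indices modulo $k$. Each vertex of $M(K)$ is counted at least twice, so
\begin{equation}\label{eq:clique}
|M(K)|<3k\gamma .
\end{equation}
In particular, $|N(K)|>2\gamma$ whenever $2\le k\le\ell-1$. It follows that every edge extends to an $\ell$-clique.

\begin{claim}\label{cl:edge}
If $uv$ is an edge and $K$ is an $(\ell-1)$-clique, then $u$ or $v$ has a neighbor in $N(K)$.
\end{claim}

\begin{proof}
Extend $uv$ to an $\ell$-clique $Q$. The vertices of $N(Q-u)$ are adjacent to $v$ but not to $u$, and those of $N(Q-v)$ are adjacent to $u$ but not to $v$. If the claim fails, those of $N(K)$ are adjacent to neither. Then $M(uv)$ contains three disjoint sets of size greater than $2\gamma$, contrary to \eqref{eq:edge}.
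\end{proof}

\begin{claim}\label{cl:wheel}
If $R$ is an $(\ell-2)$-clique, then $N(R)$ contains no closed walk of length $5$.
\end{claim}

\begin{proof}
Suppose that $c_1c_2c_3c_4c_5c_1$ is such a walk. As $N(R)$ spans no triangle, each of its vertices is adjacent to $c_i$ for at most two indices $i$. So some vertex $c$ of the walk has at most $\frac25|N(R)|$ neighbors in $N(R)$.

If $\ell=3$, write $R=\{z\}$. Then $\frac25|N(z)|\ge|N(zc)|>\frac27n$, so $|N(z)|>\frac57n$. This is impossible, because $N(z)$ is disjoint from $N(c_1c_2)$ and $|N(c_1c_2)|>\frac27n$.

If $\ell\ge4$, put $k=\ell-2\ge2$ and $s=|M(R)|$. Then $n=(3k+5)\gamma$, and $s<3k\gamma$ by \eqref{eq:clique}. Choose $z\in R$ with $|M(z)|\ge s/k$. The sets $M(z)$ and $M(c)\cap N(R)$ are disjoint, so
\[
|M(zc)|\ge\frac sk+\frac35(n-s)=6\gamma+\left(\frac35-\frac1k\right)(3k\gamma-s)>6\gamma,
\]
contrary to \eqref{eq:edge}.
\end{proof}

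\begin{claim}\label{cl:exchange}
For every vertex $w$ and every $\ell$-clique $Q$, there is $x\in Q$ such that $w$ has no neighbor in $N(Q-x)$.
\end{claim}

\begin{proof}
Fix $w$, and suppose that $Q$ is a counterexample containing as many neighbors of $w$ as possible. Since $G$ is $K_{\ell+1}$-free, some $x\in Q$ is not adjacent to $w$. Take a neighbor $x'\in N(Q-x)$ of $w$. The $\ell$-clique $Q'=Q-x+x'$ contains more neighbors of $w$ than $Q$ does, so there is $y\in Q'$ such that $w$ has no neighbor in $N(Q'-y)$. This set contains $y$, so $y\ne x'$, that is, $y\in Q-x$.

Now take a neighbor $y'\in N(Q-y)$ of $w$. By Claim~\ref{cl:edge} applied to the edge $wy'$, the vertex $y'$ has a neighbor $u\in N(Q'-y)$. With $R=Q-x-y$ we have
\[
x'\in N(R+y),\qquad u\in N(R+x'),\qquad y'\in N(R+x).
\]
Hence $x\,y\,x'\,u\,y'\,x$ is a closed walk of length $5$ in $N(R)$, contrary to Claim~\ref{cl:wheel}.
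\end{proof}

Fix an $\ell$-clique $Q$, and color each vertex $w$ with an element $x\in Q$ given by Claim~\ref{cl:exchange}. By Claim~\ref{cl:edge} with $K=Q-x$, no two vertices of color $x$ are adjacent. So $G$ is $\ell$-partite.
\end{proof}

\subsection{Tightness of Theorem~\ref{thm:codegree}}\label{sec:tight}

We recall the example from~\cite{HLYZZ}. Join a $5$-cycle completely to an $(\ell-2)$-clique, and blow up each cycle vertex to an independent set of size $a$ and each clique vertex to one of size $b$. The resulting graph has $n=5a+(\ell-2)b$ vertices, is $K_{\ell+1}$-saturated, and is not $\ell$-partite. Each of its edges lies in a triangle, so its triangles form a $\KK_{\ell+1}^3$-saturated $3$-graph $\HH$ that is not $\ell$-partite. An edge $uv$ with two, one or no ends in the cycle classes has $|M(uv)|=5a$, $3a+b$ or $2b$, respectively. Taking $b=2a$ for $\ell=3$ and $b=3a$ for $\ell\ge4$ gives $\delta_2^+(\HH)=f(\ell)n$.

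\section{Concluding remarks}

If a graph has minimum degree greater than $\frac12(1+f(\ell))n$, then the ends of every edge have more than $f(\ell)n$ common neighbors. For $\ell\ge4$ we have $\frac12(1+f(\ell))=\frac{3\ell-4}{3\ell-1}$, so Theorem~\ref{thm:graph} implies Theorem~\ref{thm:AES} in this range. For $\ell=3$ the constant is $\frac9{14}<\frac23$. Claim~\ref{cl:partition} works with any constant below $\frac{\ell-1}{\ell}$, so for $\ell\ge3$ Theorem~\ref{thm:graph} can replace Theorem~\ref{thm:AES} in Section~\ref{sec:size}.

For higher uniformities, the $r$-cliques of the graphs in Section~\ref{sec:tight}, with $b=3a$ and $b=2a$, suggest the following question.

\begin{problem}
Let $\ell>r\ge4$. Must an $n$-vertex $\KK_{\ell+1}^r$-free $r$-graph $\HH$ be $\ell$-partite whenever
\[
\delta_{r-1}^+(\HH)>\max\left\{\frac{3\ell-3r+2}{3\ell-1},\ \frac{2\ell-2r+2}{2\ell+1}\right\}n\,?
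\]
\end{problem}

The same statement for $r=3$ is Theorem~\ref{thm:codegree}. For $\ell=r$ and large $n$ it follows from~\cite{LRW}.

\end{document}
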